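\documentclass[11pt, a4paper, twoside, leqno]{amsart}
\usepackage[centering, totalwidth = 420pt, totalheight = 610pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ch}{\mathit{Ch}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title[Hilbert's choice operator is weaker than a linear order]
{Hilbert's choice operator is weaker than\\ a linear order over finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite structures on which any given finite number of uses of
Hilbert's $\eps$-operator may be resolved by generic, first-order definable
choices. We deduce that, over finite structures, order-invariant first-order
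logic is strictly more expressive than $\eps$-invariant first-order logic, and
that no formula of $\eps$-logic defines a linear order on every finite set with
a choice function.
\end{abstract}
\maketitle

\section{Introduction}
A recurring theme of finite model theory is that a logic may gain strength from
auxiliary data on which its answers are not allowed to depend. We take a finite
structure, equip it in an arbitrary way with some additional data, and evaluate
a first-order sentence which may mention that data. The sentence is called
\emph{invariant} if, on every finite structure, the outcome is the same however
the data was chosen. The best known case is that of a linear order, where an
example of Gurevich (see~\cite[\S 5.2]{Libkin}) shows that invariant sentences
define more than plain first-order logic does. Another is that of a choice
function, accessed through Hilbert's operator $\eps x\,\psi$, ``the chosen $x$
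such that $\psi$''. Otto~\cite{Otto} strengthened Gurevich's result by showing
that this too goes beyond first-order logic, and Rossman~\cite{Rossman} later
did the same for a successor relation. Since a linear order allows us to choose
least elements, we have inclusions
\begin{equation*}
    \FO \ \subsetneq\ \text{$\eps$-invariant $\FO$} \ \subseteq\
    \text{order-invariant $\FO$}\text.
\end{equation*}

Whether the second inclusion is proper has, to our knowledge, remained open
since Otto's paper; see~\cite{Aoki} for recent work on these and neighbouring
logics. Behind it lies a more basic matter, raised by Blass and
Gurevich~\cite{BlassGurevich}: to what extent can a linear order be defined from
a choice function? Repeatedly choosing an element from among those not yet
chosen does produce an order, but this is a recursion and not a first-order
definition. If some other order could be defined by a single formula, then the
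two invariant logics would coincide.

There are two difficulties in showing that they do not. The first is that we
need choice functions from which little can be defined, and the obvious
candidates are of no use. A choice function obtained from a linear order gives
that order back; and one picked at random does no better, since Huuskonen and
Hyttinen~\cite{HuuskonenHyttinen} have shown that it almost surely defines a
linear order. The second difficulty is that a separating sentence must be
invariant on \emph{all} finite structures. It is not enough that it should be
invariant on some specially constructed family, unless we can also recognise the
members of that family.

We meet the first difficulty by building the structure and its choice function
together. In a structure satisfying enough extension axioms~\cite{Fagin}, the
innermost $\eps$-operators of a sentence only ever choose from sets which are
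definable without quantifiers. We show that such a structure may be made out of
short words in the elements of a second structure, in such a way that these
choices become first-order definable in the second. The sentence then turns into
one about the second structure with one level fewer of $\eps$-operators, and we
may repeat the process until none are left. We meet the second difficulty by
placing a structure at the far end of a long chain of isomorphisms, at whose
near end all of its linear orders are listed. A first-order sentence can then
check that the structure behaves well under every order, whilst no fixed formula
can carry any of the listed orders along the chain.

In this note, we first develop the elimination of choice in general, and then
apply it to exhibit an order-invariant sentence which is equivalent to no
$\eps$-invariant one (Theorem~\ref{main}). We also find that no formula defines
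a linear order from every choice function, even with parameters
(Theorem~\ref{noorder}); so that ``almost surely'' in the result of Huuskonen
and Hyttinen cannot be improved to ``always''.

\section{Generic structures and definable choice}
\subsection{Logic with choice}
All our signatures are finite and relational, with arities at least one, and all
our structures are finite and non-empty. We write $\equiv_q$ for agreement on
first-order formulae of quantifier rank at most $q$. We use two standard facts
about it~\cite[Chapter 3]{Libkin}: it is characterised by the $q$-round
Ehrenfeucht--Fra\"iss\'e game; and up to equivalence there are only finitely
many formulae of rank at most $q$ in a given finite list of free variables.

A \emph{choice function} on a structure $A$ is a function $c$ with $c(S) \in S$
for each non-empty $S \subseteq A$. The \emph{$\eps$-formulae} are generated by
the rules of first-order logic together with the rule that, if $\psi$ is a
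formula, then so is
\begin{equation*}
    [\,z = \eps x\, \psi\,]\text.
\end{equation*}
Here $x$ becomes bound in $\psi$. Under an assignment of its free variables, the
new formula is true in $(A,c)$ just when the set $S$ of those $x$ which satisfy
$\psi$ is non-empty and $z = c(S)$. An $\eps$-sentence is
\emph{$\eps$-invariant} if its truth in each structure is independent of $c$.
Likewise, a first-order sentence with an additional symbol $<$ is
\emph{order-invariant} if its truth in each structure is independent of the
linear order interpreting $<$.

\begin{Rk}
It is more usual to treat $\eps x\,\psi$ as a term, which takes an arbitrary
value $c(\emptyset)$ when nothing satisfies $\psi$. The two conventions give the
same invariant properties. In one direction, our formula abbreviates $\exists
x\,\psi \wedge z = \eps x\,\psi$. In the other, invariance allows us to put
$c(\emptyset) = c(A)$, after which the terms may be unnested in the usual way.
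\end{Rk}

For the purposes of an induction we must also choose tuples. A \emph{tuple
choice function} on $A$ picks an element from each non-empty subset of $A^k$,
for every $k \geqslant 1$; and in \emph{extended $\eps$-formulae} we allow
$[\,\bar z = \eps \bar x\,\psi\,]$ for a tuple $\bar x$ of distinct variables,
with the evident meaning. The \emph{depth} of a formula is the greatest number
of nested $\eps$-operators in it. Quantifiers do not count, and an operator
counts once however long its tuple may be.

\subsection{Interpretations}\label{interp}
By an \emph{interpretation} $\Gamma$ we mean a rule which assigns to a structure
$M$ a structure with universe
\begin{equation*}
    \Gamma(M) = \sum_{\alpha \in J} M^{\ell(\alpha)}\text,
\end{equation*}
where $J$ is a non-empty finite set of \emph{sorts} and each $\ell(\alpha)
\geqslant 0$. Thus an element of $\Gamma(M)$ is a sort together with a word,
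whose entries we call its \emph{letters}. We say that a relation on $\Gamma(M)$
is \emph{definable in $M$} if, on each tuple of sorts, it is given by a
first-order formula in the letters which does not depend on $M$; and we require
this of the basic relations of $\Gamma(M)$. Interpretations compose, since a
power of a sum of powers is again a sum of powers.

A first-order formula about $\Gamma(M)$, with sorts assigned to its free
variables, translates into one about $M$: an existential quantifier becomes a
disjunction, over all sorts, of blocks of existential quantifiers. Moreover, a
tuple choice function $c$ on $M$ lifts to one $\hat c$ on $\Gamma(M)$. Given a
non-empty $S \subseteq \Gamma(M)^k$, we take the first $k$-tuple of sorts, in
some fixed ordering, on which $S$ has a member. The members of $S$ with these
sorts form a subset of some power $M^l$, and we apply $c$ to it; if $l = 0$
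there is only one of them. If $S$ is described by formulae of depth at most $h$
in $(M,c)$, then the statement ``$S$ is non-empty and $\bar z = \hat c(S)$'' is
described by formulae of depth at most $h+1$.

\subsection{Generic systems}
A \emph{split signature} $\sigma$ consists of two disjoint signatures $\sigma_1$
and $\sigma_2$, a number $s \geqslant 1$, and a further $j$-ary symbol $O_j$ for
each $2 \leqslant j \leqslant s$. A \emph{$\sigma$-system} is a structure for all
of these symbols in which $O_j$ holds of exactly one enumeration of each
$j$-element subset, and of no other tuples. So in a system, every set of at most
$s$ elements has a \emph{preferred enumeration}. No compatibility is required
between the preferred enumerations of different sets.

Let $X$ be a subset of a system $N$. An \emph{extension condition} over $X$
specifies, for a new point $\ast$:
\begin{itemize}
\item a truth value for each $R(\bar y)$, where $R \in \sigma_1 \cup \sigma_2$
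    and $\bar y$ is a tuple from $X \cup \{\ast\}$ which contains $\ast$; and
\item an enumeration of each subset of $X \cup \{\ast\}$ which contains $\ast$
    and has at most $s$ elements.
\end{itemize}
Each element of $N \setminus X$ \emph{realises} exactly one such condition. We
call $N$ \emph{$g$-generic} if every extension condition over a set of at most
$g$ elements is realised. We say that $X$ \emph{supports} a set $S \subseteq N^k$
if $S$ is defined by a quantifier-free formula with parameters from $X$. The
following facts are familiar from the theory of the random graph.

\begin{Prop}\label{generic}
Let $\sigma$ be a split signature and let $g \geqslant 1$.
\begin{enumerate}[\upshape(i)]
\item Each first-order formula with at most $g$ variables, free or bound, is
    equivalent in all $g$-generic $\sigma$-systems to a single quantifier-free
    formula in its free variables. In particular, a sentence with at most $g$
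    variables has the same truth value in all of them.
\item If $N$ is $g$-generic, and $X$ and $Y$ both support $S \subseteq N$, where
    $|X \cup Y| \leqslant g$, then $X \cap Y$ supports $S$.
\end{enumerate}
\end{Prop}
\begin{proof}
For (i), let $\bar a$ have length at most $g$. The atomic types of the tuples
$(\bar a, y)$ which occur are determined by the atomic type of $\bar a$, since
$y$ may either be an entry of $\bar a$ or realise any extension condition over
its entries. So we may eliminate quantifiers one at a time.

For (ii), write $u \sim_X v$ when $u$ and $v$ satisfy the same atomic formulae
with parameters in $X$; then $X$ supports $S$ just when $S$ is a union of
$\sim_X$-classes. Put $Z = X \cap Y$ and let $u \sim_Z v$ be distinct, so that
neither lies in $Z$. We must show that $u \in S$ if and only if $v \in S$.
Suppose first that $u \notin X$ and $v \notin Y$. The conditions realised by $u$
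over $X$ and by $v$ over $Y$ agree over $Z$, and so are parts of a single
condition over $X \cup Y$. An element $y$ realising this has $u \sim_X y \sim_Y
v$, which suffices. In general, choose $y \notin X \cup Y$ with $y \sim_Z u$.
Each of $u$ and $v$ lies outside $X$ or outside $Y$, so that the first case
applies to $u$ and $y$, and also to $v$ and $y$.
\end{proof}

The two halves of a split signature will be used to hide an asymmetry. For $i
\in \{1,2\}$, we call a system $N$ \emph{$(i,t)$-rich} if the following holds.
Suppose given at most $t$ distinct pairs $(R, \bar b)$, where $R \in \sigma_i$
and $\bar b$ is a tuple from $N$ of length one less than the arity of $R$; a
truth value for each pair; and a set $X \subseteq N$ of at most $t$ elements.
Then there is some $a \in N \setminus X$ for which each $R(a, \bar b)$ has the
given truth value.

An interpretation $\Gamma$ taking $\sigma'$-systems to $\sigma$-systems is
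\emph{admissible} if, for $i = 1, 2$:
\begin{enumerate}[(a)]
\item the relations in $\sigma_i$ are defined by quantifier-free formulae which
    use only equality and the symbols of $\sigma'_i$; and
\item for each $t$ there is a $t'$ such that $\Gamma(M)$ is $(i,t)$-rich whenever
    $M$ is $(i,t')$-rich.
\end{enumerate}
Both conditions are preserved under composition.

\subsection{Definable witnesses}
We now build generic systems in which the elements realising the extension
conditions can be named. Such an element is a word of the same bounded length as
its parameters, and so cannot record all of their letters. However, it need only
record a few letters which tell the parameters apart. This idea appears in the
explicit construction of graphs with extension properties by Blass and
Rossman~\cite{BlassRossman}.

\begin{Prop}\label{witnesses}
For each split signature $\sigma$ and each $g \geqslant 1$, there are a split
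signature $\sigma'$, an admissible interpretation $\Gamma$ from
$\sigma'$-systems to $\sigma$-systems, and a number $m$, with the following
property. For every $\sigma'$-system $M$, we may assign to each tuple $\bar b$
of $n \leqslant g$ distinct elements of $\Gamma(M)$ a list
\begin{equation*}
    v_1(\bar b), \dots, v_m(\bar b) \in \Gamma(M)
\end{equation*}
in such a way that every extension condition over $\bar b$ is realised by a
member of the list, and the relations $z = v_\tau(\bar b)$ are definable in $M$.
In particular, $\Gamma(M)$ is always $g$-generic.
\end{Prop}
\begin{proof}
Let $d$ be the maximum of $s$ and the arities in $\sigma$, and put $w = g^2$. The
number $m$ will be fixed below. The sorts of $\Gamma$ are the pairs $(\tau, l)$
with $0 \leqslant \tau \leqslant m$ and $0 \leqslant l \leqslant w$, and
$\ell(\tau, l) = l$. We call $\tau$ the \emph{tag} of an element of this sort.
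For $\sigma'$ we take $s' = dw$; and for each $j$-ary $R \in \sigma_i$ and each
tuple of sorts $\bar\alpha = (\alpha_2, \dots, \alpha_j)$, we put in $\sigma'_i$
a symbol $R_{\bar\alpha}$ of arity $1 + \ell(\alpha_2) + \dots + \ell(\alpha_j)$.

The \emph{pattern} of a tuple of elements of $\Gamma(M)$ consists of their sorts
together with the equalities which hold between the letters in their various
positions. A set of at most $s$ elements of $\Gamma(M)$ involves at most $s'$
letters, and on renaming these $1, 2, \dots$ according to their preferred
enumeration in $M$, we obtain a set of tagged words over the integers. We call
this the \emph{normal form} of the set. By a \emph{table} we mean a choice of a
truth value for each $R \in \sigma_1 \cup \sigma_2$ and each possible pattern of
the appropriate length, together with a choice of an enumeration of each
possible normal form. A table has finitely many entries and makes no reference
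to $M$.

Given a table, we make $\Gamma(M)$ into a $\sigma$-system as follows. The
preferred enumeration of a set is that which the table gives to its normal form.
Call a tuple $(u_1, \dots, u_j)$ \emph{exceptional} if $u_1$ has sort $(0,1)$ and
its letter $a$ does not occur in any of $u_2, \dots, u_j$. For such a tuple we
put
\begin{equation}\label{exceptional}
    R(u_1, \dots, u_j) \iff M \models R_{\bar\alpha}(a, \bar a_2, \dots, \bar a_j)\text,
\end{equation}
where $\bar\alpha$ lists the sorts and $\bar a_2, \dots, \bar a_j$ the words of
$u_2, \dots, u_j$. For every other tuple, $R$ takes the value which the table
gives to its pattern.

All of these definitions are quantifier-free, and clearly satisfy (a). For (b),
we may take $t' = tdw$. Indeed, distinct pairs $(R, \bar b)$ in $\Gamma(M)$ give
rise, as in~\eqref{exceptional}, to distinct pairs in $M$; and at most $tdw$
letters occur in $t$ such pairs together with a set $X$ of $t$ elements. If $M$
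is $(i,t')$-rich, we can find an $a$ which avoids these letters and gives the
required truth values. The element of sort $(0,1)$ with letter $a$ then does the
same in $\Gamma(M)$. So $\Gamma$ is admissible, whichever table we use.

Next we define the list. Given distinct $b_1, \dots, b_n$, we form a word by
writing down the first letter of each $b_i$ which has one; and then, for each
pair $i < l$ in turn such that $b_i$ and $b_l$ have the same sort, the letter of
$b_i$ in the first position where the two differ. This word has length at most
$n + \binom n2 \leqslant w$. We let $v_\tau = v_\tau(\bar b)$ be this word with
tag $\tau$, for $1 \leqslant \tau \leqslant m$. The relation $z = v_\tau(\bar b)$
is definable in $M$ using equality alone.

It remains to choose $m$ and the table. Call $\tau \geqslant 1$ \emph{fresh} if
it is not the tag of any $b_i$; there are at least $m - g$ fresh tags. For fresh
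$\tau$, consider the tuples from $\{b_1, \dots, b_n, v_\tau\}$ which contain
$v_\tau$. We make two observations about them.

First, none of them is exceptional. For if the first entry has sort $(0,1)$,
then it is some $b_i$; and its letter occurs in $v_\tau$, which is one of the
other entries.

Secondly, such a tuple is determined, along with $\tau$, by its pattern. The
occurrences of $v_\tau$ are the entries with a fresh tag, so it suffices to see
that $(v_\tau, b_i)$ and $(v_\tau, b_l)$ have different patterns when $i < l$.
This is clear if $b_i$ and $b_l$ have different sorts. If not, then by
construction some letter of $v_\tau$ equals the letter of $b_i$, but not that of
$b_l$, in the first position where they differ. Since renaming letters preserves
patterns, it follows also that a subset of $\{b_1, \dots, b_n, v_\tau\}$ which
contains $v_\tau$ and has at most $s$ elements is determined, along with $\tau$,
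by its normal form.

Thus the separate clauses of the extension condition realised by $v_\tau$ are
read off from separate entries of the table, and different fresh tags use
disjoint sets of entries. Now choose the entries uniformly and independently at
random. The events that $v_\tau$ realises a given condition are independent as
$\tau$ ranges over the fresh tags, and each has probability at least some $p >
0$ depending only on $\sigma$ and $g$. These events depend on $M$ and $\bar b$
only through the tags of $\bar b$, its words, and the preferred enumerations of
sets of its letters, all taken up to renaming of letters. As there are at most
$gw$ letters, the number of possibilities for this data together with an
extension condition is at most $C(m+1)^g$, where $C$ depends only on $\sigma$
and $g$. So the probability that, for some $M$ and some $\bar b$, some condition
is realised by no $v_\tau$ is at most
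\begin{equation*}
    C\,(m+1)^g\,(1-p)^{m-g}\text.
\end{equation*}
This is less than $1$ for large $m$, and so a suitable table exists.
\end{proof}

\subsection{Eliminating choice}
The witnesses just constructed depend on a tuple of parameters, whereas the
value of a choice function may depend only on the set which those parameters
define. Least supports and preferred enumerations allow us to pass from the one
to the other.

\begin{Prop}[Elimination of choice]\label{elimination}
Let $\Phi$ be a finite set of extended $\eps$-sentences over a split signature
$\sigma$. There are a split signature $\sigma'$, an admissible interpretation
$\Gamma$ from $\sigma'$-systems to $\sigma$-systems, and a subset $\Phi_0
\subseteq \Phi$, with the following property: for every $\sigma'$-system $M$,
there is a tuple choice function on $\Gamma(M)$ under which the true members of
$\Phi$ are exactly those in $\Phi_0$.
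\end{Prop}
\begin{proof}
We argue by induction on the greatest depth $h$ of a sentence in $\Phi$, for all
split signatures at once. Let $r \geqslant 1$ bound the number of distinct
variables occurring in $\Phi$. We may assume that $s \geqslant r$, since we can
add further symbols $O_j$ and forget them at the end. Let $\sigma'$, $\Gamma$ and
$v_1, \dots, v_m$ be given by Proposition~\ref{witnesses} with $g = 2r$. If $h =
0$, this $\Gamma$ is as required, by Proposition~\ref{generic}(i). So suppose $h
\geqslant 1$.

Let $M$ be a $\sigma'$-system and put $N = \Gamma(M)$. Call $S \subseteq N^k$
\emph{simple} if it is non-empty and has a support $X$ with $|X| + k \leqslant r$.
We define an element $\gamma(S)$ of each simple set $S$, by induction on $k$.

If $k = 1$, then by Proposition~\ref{generic}(ii) there is a least set $X$ among
the supports of $S$ of size at most $r-1$. Let $\bar b = (b_1, \dots, b_n)$ be its
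preferred enumeration, and let $\gamma(S)$ be the first member of the list
\begin{equation*}
    b_1, \dots, b_n, v_1(\bar b), \dots, v_m(\bar b)
\end{equation*}
which lies in $S$. There is one, because the list meets every $\sim_X$-class and
$S$ is a non-empty union of such classes. If $k > 1$, let $X$ support $S$ with
$|X| + k \leqslant r$. By Proposition~\ref{generic}(i), the projection $S_1$ of
$S$ to its first coordinate is supported by $X$, and so is simple. Put $a =
\gamma(S_1)$. The set $S_a = \{\bar y : (a, \bar y) \in S\}$ is supported by $X
\cup \{a\}$, and so is also simple; and we put $\gamma(S) = (a, \gamma(S_a))$.

Observe that $\gamma(S)$ depends only on $S$. Observe too that the statements
``$S$ is simple'' and ``$S$ is simple and $\bar z = \gamma(S)$'' are first-order
over $N$, given a predicate for $S$ and the relations $z = v_\tau(\bar b)$. This
is because supports have bounded size, and there are only finitely many
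inequivalent quantifier-free formulae in $r$ variables.

Now let $c'$ be any tuple choice function on $M$, with lifting $\hat c'$ as in
\S\ref{interp}, and define a tuple choice function $c$ on $N$ by
\begin{equation*}
    c(S) = \begin{cases} \gamma(S) & \text{if $S$ is simple;} \\
    \hat c'(S) & \text{otherwise.} \end{cases}
\end{equation*}
We claim that each subformula $\varphi$ of a member of $\Phi$, with sorts assigned
to its free variables, has a translation $\varphi^\ast$, independent of $M$ and
$c'$, which holds in $(M,c')$ just when $\varphi$ holds in $(N,c)$; and that if
$\varphi$ has depth $e$, then $\varphi^\ast$ has depth at most $\max(e-1, 0)$.
Atoms, connectives and quantifiers are treated as in \S\ref{interp}. So let
$\varphi$ be $[\,\bar z = \eps \bar x\,\psi\,]$, and write $S \subseteq N^k$ for the
set defined by $\psi$ under an assignment of its other free variables. Then
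$\varphi$ says that
\begin{equation*}
    \bigl(\text{$S$ is simple and $\bar z = \gamma(S)$}\bigr) \ \text{ or } \
    \bigl(\text{$S$ is non-empty, not simple, and $\bar z = \hat c'(S)$}\bigr)\text.
\end{equation*}
Since the relations $z = v_\tau(\bar b)$ are definable in $M$, the first
alternative is expressed by applying first-order operations to the translations
of $\psi$. The second needs one further level of $\eps$-operators. If $\psi$ has
depth $e - 1 \geqslant 1$, then its translations have depth at most $e-2$, and we
obtain a formula of depth at most $e-1$. If $\psi$ has depth $0$, then it is a
first-order formula with at most $r$ variables, of which at most $r - k$ are
parameters. By Proposition~\ref{generic}(i), the set $S$ is then either empty or
simple. So we may omit the second alternative, and obtain a formula of depth
$0$. This proves the claim.

The sentences $\varphi^\ast$, for $\varphi \in \Phi$, have depth at most $h-1$. By
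induction there is an admissible $\Gamma'$, from $\sigma''$-systems to
$\sigma'$-systems, such that every $\Gamma'(M'')$ has a tuple choice function $c'$
giving these sentences truth values which do not depend on $M''$. The composite
$\Gamma\Gamma'$, with the corresponding choice functions $c$, is as required.
\end{proof}

\section{Application to order-invariant logic}
\subsection{The aim}
Proposition~\ref{elimination} produces structures which a given $\eps$-sentence
cannot tell apart, while leaving us free to choose the system from which they are
built. In this section we use that freedom to find two such structures which
\emph{are} told apart by a fixed sentence with an order, whichever order is
used. We then assemble copies of them into larger structures, on which the same
distinction is drawn by a sentence that is order-invariant everywhere.

\subsection{The structures}
We need three things: the pair of structures just mentioned, which we call the
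rungs; the separating sentence; and the ladders on which it will be tested.

\subsubsection{The rungs}
Let $E_1$ and $E_2$ be binary symbols. We say that $E_i$ \emph{shatters} a set $T$
if every subset of $T$ is a \emph{trace} $\{y \in T : E_i(u,y)\}$ for some $u$.
Since $T$ is finite, this happens just when the collection of traces is closed
under adding or removing a single element of $T$; and that is a first-order
condition on $T$. So there is a first-order sentence $\theta$, in the symbols
$E_1$, $E_2$ and $<$, which says:
\begin{equation*}
    \text{some initial segment $\{y : y \leqslant x\}$ is shattered by $E_1$ but not by $E_2$.}
\end{equation*}

\begin{Prop}\label{rungs}
Let $\Phi$ be a finite set of $\eps$-sentences over $\{E_1, E_2\}$. There are
arbitrarily large structures $B_0$ and $B_1$, with choice functions $c_0$ and
$c_1$, such that:
\begin{enumerate}[\upshape(i)]
\item $(B_0, c_0)$ and $(B_1, c_1)$ satisfy the same members of $\Phi$;
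\item $\theta$ is true for every linear order on $B_0$, and false for every
    linear order on $B_1$.
\end{enumerate}
\end{Prop}
\begin{proof}
Apply Proposition~\ref{elimination} with $\sigma_1 = \{E_1\}$, $\sigma_2 = \{E_2\}$
and $s = 1$. Let the resulting $\Gamma$ have set of sorts $J$ and words of length
at most $w$, and choose any $t \geqslant 1$ with
\begin{equation*}
    |J|\,(tw+1)^w < 2^t\text.
\end{equation*}
Suppose that all the relations of $\sigma'_i$ are empty in $M$. Then by (a), the
truth of $E_i(u,y)$ in $\Gamma(M)$ depends only on the sorts of $u$ and $y$ and the
equalities among their letters. For fixed $u$, the equalities among its own
letters fall into one of at most $w^w$ cases; so let us increase $t$ until also
$w^w\,|J|\,(tw+1)^w < 2^t$. A set $T$ of $t$ elements involves at most $tw$
letters. The trace of $u$ on $T$ is determined by the sort of $u$, by the
equalities among its letters, and by which letter of $T$, if any, each of them
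equals. There are therefore fewer than $2^t$ traces. Hence $E_i$ shatters no set
of $t$ elements, and so no larger set either.

Now let $t'$ be given by (b) for this $t$. For each $i$ there is an $(i,t')$-rich
$\sigma'$-system in which the relations of $\sigma'_{3-i}$ are empty. Indeed, take
the set $\{1, \dots, n\}$, prefer increasing enumerations, and choose the
relations of $\sigma'_i$ uniformly at random. There are polynomially many
instances of richness to be met, and each fails with probability at most $(1 -
2^{-t'})^{n-t'}$; so for large $n$ some choice meets them all. Let $M_0$ and $M_1$
be such systems for $i = 1$ and $i = 2$ respectively, and put $B_0 = \Gamma(M_0)$
and $B_1 = \Gamma(M_1)$. Proposition~\ref{elimination} provides choice functions
satisfying (i).

By richness, both structures have more than $t$ elements, and $t$ may be as large
as we please. In $B_0$, every set of $t$ elements is shattered by $E_1$ but not by
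$E_2$; and so the initial segment of length $t$ of any order witnesses $\theta$.
In $B_1$, a set shattered by $E_1$ has fewer than $t$ elements, and is therefore
shattered by $E_2$; and so $\theta$ fails for every order.
\end{proof}

\subsubsection{The sentence}
Let $\lambda$ be the signature with binary symbols $E_1$, $E_2$, $\preceq$ and $F$
and a ternary symbol $W$. There is a first-order sentence $\pi$ which expresses
the following conditions.
\begin{enumerate}[(P1)]
\item On the set $\{x : x \preceq x\}$, the relation $\preceq$ is a total preorder
    with at least two equivalence classes. We write these in increasing order as
    $A_0, \dots, A_L$, and view each as an $\{E_1,E_2\}$-structure.
\item For each $j \leqslant L-2$, the relation $F \cap (A_j \times A_{j+2})$ is the
    graph of an isomorphism $A_j \to A_{j+2}$.
\item The set $K$ of those $\kappa$ for which $W(\kappa, -, -)$ is non-empty is
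    itself non-empty. For each $\kappa \in K$, this relation is a reflexive linear
    order $\leqslant_\kappa$ on $A_0 \cup A_1$. Any order obtained from some
    $\leqslant_\kappa$ by interchanging two elements is again of this form.
\item For each $\kappa \in K$, the sentence $\theta$ is true in $A_0$ and false in
    $A_1$, when these are ordered by $\leqslant_\kappa$.
\end{enumerate}
We let $\Psi$ be the sentence over $\lambda \cup \{<\}$ which says that $\pi$ holds
and that $\theta$ is true in the last class $A_L$, ordered by $<$.

\begin{Prop}\label{invariant}
The sentence $\Psi$ is order-invariant. It holds in a $\lambda$-structure just when
$\pi$ holds and $L$ is even.
\end{Prop}
\begin{proof}
Suppose that $\pi$ holds. Since transpositions generate the symmetric group, (P3)
implies that every linear order on $A_0 \cup A_1$ is some $\leqslant_\kappa$. So by
(P4), $\theta$ is true for every order on $A_0$ and false for every order on $A_1$.
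By (P2), the class $A_L$ is isomorphic to $A_0$ if $L$ is even and to $A_1$ if $L$
is odd.
\end{proof}

\subsubsection{The ladders}
Let $(B_0,c_0)$ and $(B_1,c_1)$ be any two $\{E_1,E_2\}$-structures with choice
functions; from now on we read their subscripts modulo $2$. For $L \geqslant 1$,
the \emph{ladder} $\Lambda_L$ is the $\lambda$-structure with universe
\begin{equation*}
    K + A_0 + \dots + A_L\text,
\end{equation*}
where the \emph{rung} $A_j$ is $B_j \times \{j\}$ and $K$ is the set of all linear
orders on $A_0 \cup A_1$. The relations $E_1$ and $E_2$ hold only within rungs,
where they are copied from $B_j$. We have $(b,j) \preceq (b',j')$ when $j \leqslant
j'$; the relation $F$ is the graph of the partial map $(b,j) \mapsto (b,j+2)$; and
$W(\kappa,x,y)$ holds when $x \leqslant_\kappa y$. If $B_0$ and $B_1$ satisfy
Proposition~\ref{rungs}(ii), then $\Lambda_L$ satisfies $\pi$. The device of linking
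$j$ to $j+2$ comes from the well-known reduction of parity to connectivity; see
\cite[Chapter 3]{Libkin}.

We say that $(b,j)$ has \emph{height} $j$ and \emph{value} $\val(b,j) = b$, and give
the elements of $K$ height $0$. The \emph{head} of the ladder is the set $K \cup A_0
\cup A_1$, which does not depend on $L$; we fix a linear order $\trianglelefteq$ on
it. We define a choice function $c$ on $\Lambda_L$ as follows. If $S$ meets $K$,
then $c(S)$ is the $\trianglelefteq$-least element of $S \cap K$. Otherwise, we take
the first rung $A_j$ which meets $S$, and choose from $S \cap A_j$ using $c_j$.

\subsection{The translation}
Our next task is to reduce $\eps$-formulae about a ladder to first-order formulae
whose atoms may be $\eps$-formulae about single rungs. Let $\rho$ be a finite set of
$\eps$-formulae over $\{E_1,E_2\}$, each with a specified non-empty list of
variables including its free ones; we always suppose that $E_1(x,y)$ and
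$E_2(x,y)$ are among them. We write $B_j^\rho$ for the structure on the universe of
$B_j$ which has, for each $\chi \in \rho$, the relation $R_\chi$ that $\chi$ defines
in $(B_j,c_j)$. By substitution, any first-order formula about $B_j^\rho$ may be
read as an $\eps$-formula about $(B_j,c_j)$. We write $\Lambda_L^\rho$ for the
expansion of $\Lambda_L$ by:
\begin{itemize}
\item the relations $R_\chi$, which hold only within rungs, where they are copied
    from $B_j^\rho$;
\item the order $\trianglelefteq$ on the head; and
\item the relation $\Ch(\kappa,x,z)$, which holds when $\kappa \in K$, $x \in A_0
    \cup A_1$ and $z = c(\{y : y \leqslant_\kappa x\})$.
\end{itemize}
The relations $W$, $\trianglelefteq$ and $\Ch$ hold only within the head, and do not
depend on $L$.

\begin{Prop}\label{game}
Suppose that $B_0^\rho \equiv_q B_1^\rho$, and put $D = 4^{q+1}$.
\begin{enumerate}[\upshape(i)]
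\item If $L, L' \geqslant D$, then $\Lambda_L^\rho \equiv_q \Lambda_{L'}^\rho$.
\item Let $x, x' \in A_j$ with $j \geqslant D$, let $\bar a$ be a tuple from
    $\Lambda_L$, and let $\bar b$ list the values of those entries of $\bar a$ which
    lie in rungs of the same parity as $j$. If $(B_j^\rho, \bar b, \val x) \equiv_q
    (B_j^\rho, \bar b, \val x')$, then $(\Lambda_L^\rho, \bar a, x) \equiv_q
    (\Lambda_L^\rho, \bar a, x')$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $D_n = 4^{n+1}$. Given tuples $(a_1, \dots, a_k)$ from $\Lambda_L$ and $(a'_1,
\dots, a'_k)$ from $\Lambda_{L'}$, let $p_i$ and $p'_i$ be the heights of $a_i$ and
$a'_i$; and put $p_{-1} = p'_{-1} = 0$, $p_0 = L$ and $p'_0 = L'$. For $n \leqslant q$,
call the pair of tuples \emph{$n$-good} if:
\begin{enumerate}[(G1)]
\item for all $-1 \leqslant i, l \leqslant k$, the differences $p_i - p_l$ and $p'_i -
    p'_l$ are equal, or both at least $D_n$, or both at most $-D_n$;
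\item $a_i = a'_i$ whenever $i \geqslant 1$ and $p_i < D_n$;
\item for each $-1 \leqslant l \leqslant k$ and each $e \in \{0,1\}$, we have
\begin{equation*}
    \bigl(B^\rho_{p_l+e}, (\val a_i)_{i \in I}\bigr) \equiv_n
    \bigl(B^\rho_{p'_l+e}, (\val a'_i)_{i \in I}\bigr)\text,
\end{equation*}
    where $I = I_n(l,e)$ is the set of $i \geqslant 1$ such that $a_i \notin K$,
    $|p_i - p_l| < D_n$ and $p_i - p_l \equiv e \pmod 2$.
\end{enumerate}
By (G1) and (G2), we have $a_i \in K$ just when $a'_i \in K$, and the definition is
symmetric in the two tuples. The empty tuples in (i), and the tuples $(\bar a, x)$
and $(\bar a, x')$ in (ii), are $q$-good. A $0$-good pair defines a partial
isomorphism: (G1) deals with $\preceq$; (G2) with equality on $K$ and the relations
on the head; and (G1) and (G3) together with $F$, the relations $R_\chi$, and
equality on the rungs. So it suffices to show that, given an $n$-good pair with $n
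\geqslant 1$ and an element $a = a_{k+1}$ of height $p$, we can find $a' = a'_{k+1}$,
of height $p'$ say, which makes the extended pair $(n-1)$-good. Put $d = D_{n-1}$, so
that $D_n = 4d$. There are three cases.

\emph{Case 1: $p < d$.} We take $a' = a$, which lies in $\Lambda_{L'}$ because $L' =
L$ or $L' \geqslant 4d$. For use below, put $l = -1$.

\emph{Case 2: $p \geqslant d$, and $|p - p_l| < d$ for some $l \leqslant k$.} Put $p' =
p'_l + (p - p_l)$, and let $e$ be the parity of $p - p_l$. We choose the value of $a'$
by answering $\val a$ in the game for the equivalence (G3) belonging to $l$ and $e$.

\emph{Case 3: $|p - p_l| \geqslant d$ for all $l \leqslant k$.} Let $p_l$ and $p_h$ be
the nearest of these numbers below and above $p$. They differ by at least $2d$, and
hence so do $p'_l$ and $p'_h$. Put $p' = p'_l + d$, and choose the value of $a'$ by
answering $\val a$ in the game for $B_p^\rho \equiv_q B_{p'}^\rho$.

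We check the three conditions. In Cases 1 and 2, if $p_i - p_l = p'_i - p'_l$ then
$p_i - p = p'_i - p'$; and otherwise $p_i - p$ and $p'_i - p'$ both exceed $3d$ in
absolute value and have the same sign. In Case 3, the numbers $p_i$ and the numbers
$p'_i$ are ordered in the same way, so that $p_i - p$ and $p'_i - p'$ are both at
least $d$ or both at most $-d$. This gives (G1); and taking $i = -1$ and $i = 0$ shows
that $0 \leqslant p' \leqslant L'$, as is needed for $a'$ to exist. Condition (G2) is
immediate.

For (G3), consider a set $I = I_{n-1}(i_0, e_0)$ for the extended tuples. If $i_0
\leqslant k$ and $k+1 \notin I$, then $I \subseteq I_n(i_0, e_0)$ and there is nothing to
prove. Otherwise $|p_{i_0} - p| < d$. In Case 3 this forces $i_0 = k+1$ and $I
\subseteq \{k+1\}$, and the condition follows from the choice of $a'$ or from
$B_0^\rho \equiv_q B_1^\rho$. In Cases 1 and 2, every $i \in I \cup \{i_0\}$ has $|p_i -
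p_l| < 3d$, and hence $p_i - p_l = p'_i - p'_l$. In Case 1 it follows by (G2) that the
two sides of the required equivalence are identical. In Case 2, let $e_1$ be the
parity of $p_{i_0} - p_l + e_0$. Then $I \setminus \{k+1\} \subseteq I_n(l, e_1)$, and
the two structures to be compared are those of the old condition (G3) for $l$ and
$e_1$. If $k+1 \in I$, then $e_1 = e$, and $a'$ was chosen so as to extend this very
equivalence.
\end{proof}

\begin{Prop}\label{translation}
For each $\eps$-formula $\varphi$ over $\lambda \cup \{\trianglelefteq\}$, there are a
finite set $\rho$, a number $q$ and a first-order formula $\varphi^\dagger$, all
depending only on $\varphi$, with the following property. Whenever $B_0^\rho \equiv_q
B_1^\rho$, and for every $L \geqslant 1$, the formula $\varphi$ defines the same relation
in $(\Lambda_L, \trianglelefteq, c)$ as $\varphi^\dagger$ does in $\Lambda_L^\rho$.
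\end{Prop}
\begin{proof}
We argue by induction on $\varphi$. The property is retained when we enlarge $\rho$ or
$q$, and so atoms, connectives and quantifiers present no difficulty. Let $\varphi$ be
$[\,z = \eps x\,\psi(x, y_1, \dots, y_n)\,]$, and take $\rho$, $q$ and $\psi^\dagger$ for
$\psi$, with $q$ at least the quantifier rank of $\psi^\dagger$. Put $D = 4^{q+1}$. Let
$\chi_1, \dots, \chi_u$ represent all the first-order formulae of rank at most $q$ in
the variables $x, y_1, \dots, y_n$ over the signature of $B_j^\rho$. We read them as
$\eps$-formulae, and let $\chi'_i(z', \bar y)$ be $[\,z' = \eps x\,\chi_i\,]$ for a new
variable $z'$. We enlarge $\rho$ by all the $\chi_i$ and $\chi'_i$.

Fix values $\bar a$ for $\bar y$, and let $S$ be the set defined by $\psi^\dagger(x, \bar
a)$. We must express that $S$ is non-empty and $z = c(S)$. If $S$ meets $K$, we do this
using $\trianglelefteq$. Suppose not, and let $A_j$ be the first rung which meets $S$.
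This rung is first-order definable from $S$; and for each fixed number we can say
whether $j$ is equal to it.

If $j < D$, we apply $F^{-1}$ exactly $\lfloor j/2 \rfloor$ times to carry $S \cap A_j$ to
a subset $T$ of $A_0$ or $A_1$. This set is of the form $\{y : y \leqslant_\kappa x\}$ for
some $\kappa$ and $x$. So $z = c(S)$ just when $z \in A_j$ and, for some such $\kappa$ and
$x$, the image $z_0$ of $z$ under the same map satisfies $\Ch(\kappa, x, z_0)$. This is
first-order for each of the finitely many $j < D$.

If $j \geqslant D$, let $\bar b$ be as in Proposition~\ref{game}(ii). By that result,
applied with the original $\rho$, whether an element of $A_j$ lies in $S$ depends only
on the formulae of rank at most $q$ which its value satisfies over $\bar b$. Padding
$\bar b$ to length $n$, we conclude that there are an $i$ and a tuple $\bar d$ from $A_j$
with
\begin{equation*}
    S \cap A_j = \{x \in A_j : R_{\chi_i}(x, \bar d)\}\text.
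\end{equation*}
So $z = c(S)$ just when $z \in A_j$ and, for some $i$ and some $\bar d$ from $A_j$, this
equation holds and $R_{\chi'_i}(z, \bar d)$. This is again first-order, and does not
depend on $j$.
\end{proof}

\subsection{The separation}
We can now compare the two logics.

\begin{Thm}\label{main}
The class of finite structures defined by the order-invariant sentence $\Psi$ is not
defined by any $\eps$-invariant sentence. Thus over finite structures,
order-invariant first-order logic is strictly more expressive than $\eps$-invariant
first-order logic.
\end{Thm}
\begin{proof}
Let $\varphi$ be any $\eps$-sentence over $\lambda \cup \{\trianglelefteq\}$. Take $\rho$,
$q$ and $\varphi^\dagger$ as in Proposition~\ref{translation}, with $q$ at least the
quantifier rank of $\varphi^\dagger$. Let $\Phi$ be a finite set of representatives for
the first-order sentences of rank at most $q$ in the symbols $R_\chi$, for $\chi \in
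\rho$, read as $\eps$-sentences over $\{E_1,E_2\}$. Proposition~\ref{rungs} now gives us
$(B_0,c_0)$ and $(B_1,c_1)$ with $B_0^\rho \equiv_q B_1^\rho$, all of whose ladders
satisfy $\pi$.

Put $L = 4^{q+1}$. By Proposition~\ref{invariant}, $\Psi$ is true in $\Lambda_L$ and false
in $\Lambda_{L+1}$. On the other hand, by Proposition~\ref{game}(i), $\varphi^\dagger$ has
the same truth value in $\Lambda_L^\rho$ and $\Lambda_{L+1}^\rho$; and hence $\varphi$ has
the same truth value in the two ladders under their choice functions $c$. In
particular, no $\eps$-invariant sentence over $\lambda$ is equivalent to $\Psi$.

Finally, every $\eps$-invariant sentence is equivalent to an order-invariant one, as we
see by reading $[\,z = \eps x\,\psi\,]$ as ``$z$ is the least element satisfying $\psi$''.
\end{proof}

For the definability of order, the rungs alone are enough.

\begin{Thm}\label{noorder}
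Let $\omega(x,y,\bar z)$ be an $\eps$-formula over the empty signature. There are
arbitrarily large finite sets with a choice function on which $\omega(x,y,\bar a)$ does
not define a linear order for any choice of parameters $\bar a$.
\end{Thm}
\begin{proof}
Let $\varphi$ be the $\eps$-sentence which says that, for some $\bar z$, the formula
$\omega(x,y,\bar z)$ defines a linear order under which $\theta$ is true. Apply
Proposition~\ref{rungs} with $\Phi = \{\varphi\}$. Then $\varphi$ is false in $(B_1,c_1)$,
and hence in $(B_0,c_0)$. But $\theta$ is true for every linear order on $B_0$; and so
$\omega$ defines no linear order there.
\end{proof}

\begin{Rk}
The class defined by $\Psi$ remains undefinable if we allow an $\eps$-sentence to use,
also invariantly, the successor relation of an arbitrary linear order. To see this, let
$\Lambda_L^+$ be obtained from $\Lambda_L$ by adding, for each element $x$, a new element
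$x^+$ which takes part in no relation. This does not affect the truth of $\Psi$. For each
$h$ in the head, taken in the order $\trianglelefteq$, write down the sequence
\begin{equation*}
    h,\ Fh,\ \dots,\ F^n h,\ (F^n h)^+,\ \dots,\ (Fh)^+,\ h^+\text,
\end{equation*}
where $n \geqslant 0$ is greatest such that $F^n h$ is defined. Concatenating these
sequences enumerates $\Lambda_L^+$, and the successor relation of this enumeration is
definable from $F$ and $\trianglelefteq$. So $\Lambda_L^+$ with this successor relation is
the value at $(\Lambda_L, \trianglelefteq)$ of a fixed interpretation with two sorts, each
of length one. By \S\ref{interp}, any $\eps$-sentence about it, evaluated with the lifted
choice function, translates into an ordinary $\eps$-sentence over $\lambda \cup
\{\trianglelefteq\}$; and the proof of Theorem~\ref{main} applies to every such sentence.
\end{Rk}

\end{document}
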